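\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\SS{\mathbb{S}}\def\FF{\mathbb{F}}
\def\gG{\mathfrak{g}}\def\gs{\mathfrak{s}}
\def\cC{\mathcal{C}}\def\cH{\mathcal{H}}\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}\def\cO{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\df}{def}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Singularities of Duals of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/P$ be a flag variety of a complex semisimple group, in any homogeneous embedding, whose dual variety $X^*$ is a hypersurface. We determine all irreducible components of the singular locus of $X^*$, with their codimensions and transversal singularities. Apart from explicit exceptions there is one node component, one cusp component, and one more component for each fibration of $X$ whose fibres contain enough conics. This carries to all flag varieties the study of hyperdeterminants by Weyman and Zelevinsky and of dual Grassmannians by Holweck and Sen.
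\end{abstract}

\section{Introduction}

The discriminant of binary forms of degree at least four is singular in codimension one, along the forms with two double roots and along the forms with a triple root. The determinant behaves differently: it is singular along the matrices of corank at least two, an irreducible set of higher codimension. Both polynomials define dual varieties. For a smooth variety $X\subset\PP(V)$, the {\em dual variety} is
\[X^*=\{\xi\in\PP(V^*)\mid \text{the hyperplane section of $X$ by $\xi$ is singular}\}.\]
Discriminants of forms, resultants and hyperdeterminants all arise from {\em flag varieties}, that is, from closed orbits $X=G/P\subset\PP(V_\lambda)$ with $G$ semisimple and $V_\lambda$ irreducible \cite{GKZ,Te}.

The components of $\Sing(X^*)$ have been studied one family at a time. Weyman and Zelevinsky treated products of projective spaces \cite{WZ}. Holweck found the Grassmannians with normal dual, and gave a sufficient condition for the dual $\sigma_2(X)^*$ of the secant variety to be a divisor in $X^*$ \cite{Ho}. Sen then classified the components for Grassmannians \cite{Se}. Hyperplane sections of adjoint varieties were studied by Knop \cite{Kn}. In this article we solve the problem for all flag varieties whose dual is a hypersurface.

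That assumption excludes little. Put $\df X=\operatorname{codim}X^*-1$. The varieties $F_0=\PP^k$, $G(2,2k+1)$, $\SS_5$ have defects $k,2,4$. The flag varieties of positive defect are the products $F_0\times X'$ with $\dim X'<\df F_0$, and their defect is $\df F_0-\dim X'$ \cite{KM,Te}. Here $\SS_m$ is the spinor variety of $\mathrm{Spin}_{2m}$. We write $Q^k$ for a smooth quadric, $G_\omega$ and $G_Q$ for isotropic Grassmannians, and $\FF_{i,j}(\CC^m)$ for partial flag varieties. Unless we say otherwise, embeddings are minimal and products are Segre products.

A {\em fibration} of $X$ is a projection $G/P\to X'=G/P'$, where $X'$ may be a point. Its fibre $F$ is embedded in its linear span. A component of $\Sing(X^*)$ of codimension one in $X^*$ is a {\em node} (resp.\ {\em cusp}) component if its general hyperplane section has exactly two singular points, both of type $A_1$ (resp.\ exactly one, of type $A_2$).

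\begin{table}[h]
\caption{The fibres that produce components}\label{table}
\begin{tabular}{cll}
\hline
Row & $F$ & $\mu(F)$\\
\hline
I & $Q^k$ $(k\ge1)$ & $k$\\
II & $v_2(\PP^k)$, $\PP^k\times\PP^k$, $G(2,2k+2)$ $(k\ge2)$, $E_6/P_1$ & $1,2,4,8$\\
III & $G(3,6)$, $G(3,7)$, $G(3,8)$, $G_\omega(3,6)$, $\SS_6$, $\SS_7$, $E_7/P_7$ & $3,2,1,2,5,3,9$\\
IV & adjoint varieties not of type $A_1$, $B_2$ or $C_r$ & $1$\\
 & $G_\omega(2,2k)$ $(k\ge3)$, $F_4/P_4$ & $3,7$\\
V & $\PP^a\times Q^b$ $(1\le a<b,\ b\ge3)$ & $1$\\
VI & $Q^a\times Q^b$ $(a,b\ge3)$, $\PP^a\times G(2,5)$ $(2\le a\le4)$ & $0$\\
VII & $G(3,9)$, $G(4,8)$, $G_\omega(3,8)$, $G_\omega(4,8)$, $\SS_8$, & $0$\\
 & $v_2(Q^k)$ $(k\ge3)$, $\FF_{1,2}(\CC^4)$, $Sp_4/B$ & \\
\hline
\end{tabular}
\end{table}

\begin{theo}\label{main}
Let $X$ be a flag variety, not a quadric, such that $X^*$ is a hypersurface. The irreducible components of $\Sing(X^*)$ are the following, and they are distinct.
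\begin{enumerate}
\item One component $S_F$ for each fibration $X\to X'$ whose fibre $F$ is in Table \ref{table} and satisfies $e:=\mu(F)-\dim X'\ge0$. It has codimension $e+1$ in $X^*$. Its general hyperplane section is singular exactly along a smooth quadric of dimension $e$ (two points if $e=0$).
\item One cusp component, except that there is none for
\begin{enumerate}
\item[(a)] the varieties of rows II and III, and $G_2/P_2$;
\item[(b)] $\PP^a\times Q^b$;
\item[(c)] $F_0\times X'$ with $F_0=\PP^k$, $G(2,2k+1)$ or $\SS_5$ and $\dim X'=\df F_0$.
\end{enumerate}
\item One further node component, with these exceptions. There are three for $G_Q(2,8)$ and two for $G_Q(2,2k)$, $k\ge5$. There is none in cases (a) and (b), and none for
\begin{gather*}
v_3(\PP^1),\ \FF_{1,2}(\CC^3),\ \FF_{1,2}(\CC^4),\ G_Q(2,7),\ G_\omega(2,6),\ F_4/P_1,\ F_4/P_4,\\
\PP^2\times G(2,5),\ \PP^3\times G(2,5),\ \PP^1\times Y,
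\end{gather*}
where $Y$ is one of the Severi varieties $v_2(\PP^2)$, $\PP^2\times\PP^2$, $G(2,6)$, $E_6/P_1$.
\end{enumerate}
If $X$ is not in row IV, the component in (2) is the dual $\tau(X)^*$ of the tangential variety, and the component in (3) is $\sigma_2(X)^*$. The transversal singularity of $X^*$ is a quadric cone of rank $e+2$ in (1), an ordinary cusp in (2), and an ordinary node in (3).
\end{theo}

\begin{rem}
The number $\mu(F)$ measures how many conics $F$ contains. So every component other than $\sigma_2(X)^*$ and $\tau(X)^*$ is caused by a large family of conics.
\end{rem}

The proof rests on one geometric fact: if two embedded tangent spaces of $X$ meet, the points of contact lie on a line or on a conic of $X$. This fact also holds for varieties with linear syzygies, and in \S\ref{comp} it gives a statement without any group.

\begin{theo}\label{general}
Let $X\subset\PP^N$ be smooth, nondegenerate and of dimension $n\ge2$. Assume that its ideal is generated by quadrics whose syzygies are generated by linear ones. Assume that the lines and the plane conics (smooth or not) in $X$ form families of dimension at most $2n-6$. Then $X^*$ is a hypersurface and $\Sing(X^*)$ has exactly two components, the node component $\sigma_2(X)^*$ and the cusp component $\tau(X)^*$.
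\end{theo}

In \S\ref{homog} we prove the fact above for flag varieties and find the components attached to fibrations. It then remains to decide when $\sigma_2(X)^*$ and $\tau(X)^*$ are components, and to treat the rows with $\mu=0$. We do this for products in \S\ref{segre} and for simple groups in \S\ref{simple}.

\section{Notations and definitions}

\subsection{Second fundamental form}
We work over $\CC$. The variety $X\subset\PP(V)=\PP^N$ is smooth, irreducible, nondegenerate and of dimension $n$. A vector and its class in projective space get the same name. We write $\hat T_x\subset V$ for the affine tangent space and $N_x^*=\hat T_x^\perp$. Two points of $X$ are {\em collinear} if the line joining them lies in $X$.

For $\xi\in V^*$ let $\Gamma_\xi$ be the singular scheme of $X\cap\{\xi=0\}$, with $\Gamma_0=X$. Then $x\in\Gamma_\xi$ if and only if $\xi\in N_x^*$. In that case the Hessian of $\xi|_X$ at $x$ is $II_\xi=\xi\circ II$, where $II:S^2T_xX\to V/\hat T_x$ is the second fundamental form. The kernel of $II_\xi$ is the Zariski tangent space of $\Gamma_\xi$. For general $\xi\in N_x^*$, the scheme $\Gamma_\xi$ is a linear space of dimension $\df X$ \cite{GKZ,Te}.

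\subsection{The conormal variety}
Let $\cC=\{(x,\xi)\mid\xi\in\PP(N_x^*)\}$. It is smooth of dimension $N-1$, and the fibre of $\pi:\cC\to X^*$ over $\xi$ is $\Gamma_\xi$. Let $h,t$ be the hyperplane classes of $\PP(V)$ and $\PP(V^*)$.

Suppose that $X^*=\{\Delta=0\}$ is a hypersurface of degree $d$. Then $\xi$ is a smooth point of $X^*$ if and only if $\Gamma_\xi$ is one reduced point. On $\cC$ we have $d\Delta(\xi)=s\cdot x$ for a section $s$ of a line bundle. This gives two effective divisors
\[\cP=\{s=0\}\sim(d-1)t-h,\qquad \cH=\{\det II_\xi=0\}\sim 2K_X+nh+nt.\]
The support of $\cP$ is $\pi^{-1}(\Sing X^*)$, and $\cH$ is the ramification divisor of $\pi$. If $N-n\ge2$, then $\operatorname{Pic}\cC=\operatorname{Pic}X\oplus\mathbb Zt$, so both divisors are nonzero.

\subsection{Auxiliary varieties}
Put
\[\cZ=\{(x,y,\xi)\mid x\ne y\in\Gamma_\xi\},\qquad
\cZ'=\{(x,v,\xi)\mid x\in\Gamma_\xi,\ v\in\PP(\ker II_\xi)\}.\]
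When $X^*$ is a hypersurface, $\Sing(X^*)$ is the union of their images. Counting equations shows that all their components have dimension at least $N-2$.

Let $O$ be an irreducible family of pairs with $\dim(\hat T_x\cap\hat T_y)=j$. Let $O'\subset\PP(TX)$ be an irreducible family of directions with $\dim\ker II(v,\cdot)=j$. The parts of $\cZ$ and $\cZ'$ above them are projective bundles. When they are nonempty,
\begin{equation}\label{dim}
\dim\cZ_O=N-2n-2+\dim O+j,\qquad \dim\cZ'_{O'}=N-2n-1+\dim O'+j .
\end{equation}
The open families with $j=0$ give dimension $N-2$. By Terracini's lemma their images are dense in $\sigma_2(X)^*$ and $\tau(X)^*$.

\section{Components of $\Sing(X^*)$}\label{comp}

In this section the ideal of $X$ is generated by quadrics and $N-n\ge2$. In Lemmas \ref{conormal}--\ref{quadric} we assume that $X^*$ is a hypersurface. For an irreducible $S\subset X^*$ and a general $\xi\in S$, let $\Lambda_\xi\subset\PP(V)$ be the projectivized conormal space of $S\subset\PP(V^*)$. The first lemma is the basic tool of the theory of weak defectivity \cite{CC}.

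\begin{lemm}\label{conormal}
As a set, $\Gamma_\xi$ is contained in $\Lambda_\xi$.
\end{lemm}
\begin{proof}
On $\cC$ we have $\xi(x)=0$ and $\xi(\dot x)=0$, hence $\dot\xi(x)=0$. Apply generic smoothness to the components of $\pi^{-1}(S)$ that dominate $S$.
\end{proof}

\begin{lemm}\label{nodecusp}
Let $S$ be a component of $\Sing(X^*)$ of dimension $N-2$. Then $\Gamma_\xi$ is finite and meets the line $\Lambda_\xi$ in length at least two. If $\Lambda_\xi\not\subset X$, then $S$ is a node or a cusp component. The multiplicities of $(\cP,\cH)$ above $S$ are $(1,0)$ for a node and $(3,1)$ for a cusp.
\end{lemm}
\begin{proof}
Finiteness holds because $\dim\pi^{-1}(S)\le N-2$. If $\Gamma_\xi$ is reduced, use Lemma \ref{conormal} and the fact that a line not in $X$ meets $X$ in length at most two.

Otherwise some $(x,\xi)$ is a general point of a component $R$ of $\cH$, and $R\to S$ is \'etale there. So $\ker d\pi=\ker II_\xi$ is a line $\CC v$ transverse to $R$. The image of $d\pi$ is $\langle x,v\rangle^\perp$, hence $\Lambda_\xi=\langle x,v\rangle$. If this line is not in $X$, it meets $X$ only at $x$, and $II(v,v)\ne0$. The derivative of $\det II_\xi$ along $N_x^*$ is proportional to $II(v,v)$, so $\cH$ is smooth at $(x,\xi)$. Its derivative along $\ker d\pi$ is therefore nonzero. That derivative is the cubic term of $\xi|_X$ on $v$, so the singularity is $A_2$.

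Hyperplanes separate $1$-jets, so they deform an $A_2$ point versally. Thus $X^*$ is transversally an ordinary cusp, or an ordinary node in the reduced case. The multiplicities follow.
\end{proof}

\begin{lemm}\label{exist}
Suppose that $\pi$ contracts no divisor and that every component of $\Sing(X^*)$ is a node or a cusp component. Then there is a cusp component. There is a node component unless $X=v_3(\PP^1)$.
\end{lemm}
\begin{proof}
The first claim holds because $\cH\ne0$. Without nodes we have $\cP=3\cH$, so $-6K_X\sim(3n+1)h$. Then $X$ is Fano and contains a rational curve $C$ with $-K_X\cdot C\le n+1$ \cite{Mo}. The degree of $C$ is divisible by $3$. Hence $(3n+1)/2\le n+1$, so $n=1$ and $X$ is the twisted cubic.
\end{proof}

\begin{lemm}\label{quadric}
Let $S\subset X^*$ be irreducible, of codimension $k+2\ge3$ in $\PP(V^*)$.
\begin{enumerate}
\item If $S$ is the image of a component of multiplicity one of $\cP$, then the general $\Gamma_\xi$ is, as a scheme, a smooth quadric of dimension $k$.
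\item If the general $\Gamma_\xi$ is such a quadric $Q$, then $S$ is a component of $\Sing(X^*)$, with transversal type a quadric cone of rank $k+2$. The conics $C\subset Q$ satisfy $-K_X\cdot C=n+k$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Let $M:V^*\to V$ be the Hessian of $\Delta$ at $\xi$. Its image is conormal to $S$, so its rank is at most $k+2$. Differentiate $d\Delta=s\,x$ transversally to the given component. We get $M\dot\xi=\dot s\,x$ with $\dot s\neq0$ and $\dot\xi(x)=0$. So $x$ lies on the smooth quadric defined by $M^{-1}$ in $\PP(\operatorname{Im}M)$. Since $x$ moves in dimension $k$, the rank is $k+2$. By the Morse lemma $X^*$ is locally the product of $S$ and a quadric cone. The graph $\cC$ of its Gauss map is then its blow-up along $S$.

(2) We have $\Lambda_\xi=\langle Q\rangle$. At $x\in Q$ the image of $d\pi$ is $(\hat T_xQ)^\perp$, which contains $T_\xi S$ as a hyperplane. So the scheme $\pi^{-1}(S)$ is a smooth divisor near $Q$, and $\pi$ lifts to the blow-up of $\PP(V^*)$ along $S$. On $Q$ the lift is the Gauss map of $Q$, so it is an embedding near $Q$. Hence $X^*$ is smooth off $S$ near $\xi$, and its normal cone along $S$ is the cone over $Q^*$. Finally, as in \cite{Ein}, the Hessian identifies $N_{Q/X}$ with $N_{Q/X}^*(1)$. This gives $-K_X\cdot C=2k+(n-k)$.
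\end{proof}

Let $\phi:S^2V\to I_2(X)^*$ be the polarization of the quadrics through $X$. Then $\hat T_x=\ker\phi(x,\cdot)$. For $v,u\in\hat T_x$ we have $\phi(v,u)=-\phi(x,II(v,u))$. Consider the property
\begin{equation*}
\phi(v,u)=0\ \Longrightarrow\ \phi(v,v)\text{ and }\phi(u,u)\text{ are linearly dependent}.\tag{K}
\end{equation*}
Linear syzygies imply (K); compare \cite{EGHP}. Indeed, if (K) fails, some basis $q_i$ of $I_2(X)$ restricts on a line to $a^2,b^2,0,\dots,0$. In every linear syzygy the first two coefficients vanish on that line. This is false for the Koszul syzygy of $q_1,q_2$.

\begin{lemm}\label{planes}
Assume (K).
\begin{enumerate}
\item If $x,y$ are not collinear and $0\neq z\in\hat T_x\cap\hat T_y$, then $\langle x,y,z\rangle$ is a plane meeting $X$ in a conic. This conic is smooth at $x$ and $y$, and its tangents there meet at $z$.
\item If $v,u\in T_xX$ are independent and $II(v,u)=0$, then the plane $\langle x,v,u\rangle$ lies in $X$ or meets $X$ in a conic singular at $x$.
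\end{enumerate}
\end{lemm}
\begin{proof}
In (1) we have $\phi(x,y)\ne0$, so $z\notin\langle x,y\rangle$. Since $\phi(z,x+y)=0$, (K) gives $\phi(z,z)\in\CC\,\phi(x,y)$. So the quadrics of $X$ restrict to multiples of one conic of the stated shape. In (2), apply (K) to $v,u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The hypothesis excludes linear spaces and quadrics, so $N-n\ge2$. Consider the triples $(x,y,z)$ with $z\in\PP(\hat T_x\cap\hat T_y)$. If $x,y$ are not collinear, the triple comes from a conic with two points. If they span a line $\ell\subset X$, then either $z\in\ell$, or $X$ contains the double line $2\ell$ of the plane $\langle\ell,z\rangle$. So the triples form a family of dimension at most $(2n-6)+4$. By Lemma \ref{planes}(2), the triples $(x,v,u)$ of a point and two directions with $II(v,u)=0$ form a family of dimension at most $(2n-6)+2$.

By \eqref{dim}, the strata of $\cZ$ and $\cZ'$ with $j>0$ have dimension less than $N-2$. So each of $\cZ,\cZ'$ is empty or irreducible of dimension $N-2$. Hence $\pi$ is generically finite and contracts no divisor. A component of $\Sing(X^*)=\pi(\cP)$ is then the closure of the image of $\cZ$ or $\cZ'$. Its conormal line is a general secant or tangent line, which is not in $X$. Lemmas \ref{nodecusp} and \ref{exist} finish the proof.
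\end{proof}

\section{Application: conics in $G/P$}\label{homog}

From now on $X\subset\PP(V_\lambda)$ is a flag variety.

\subsection{Property (K)}
We use the graded Lie superalgebra attached to $V_\lambda$. Its relation with the coordinate ring of $X$ is studied in \cite{GKR,CP}.

\begin{prop}\label{K}
Every flag variety satisfies (K).
\end{prop}
\begin{proof}
Let $\Omega\in\gG\otimes\gG$ be the Casimir tensor. On $V_\nu\otimes V_{\nu'}$ its eigenvalues are at most $(\nu,\nu')$. Let $\gs_0=\gG\oplus\CC c$, where $c$ acts as the identity on $V$. Put
\[\tilde\Omega=\Omega-(\lambda,\lambda)\,c\otimes c=\sum A_i\otimes A^i .\]
By Kostant's theorem (see \cite[\S1]{GKR}) the ideal of $X$ is generated by quadrics, and we may take $\phi(v,u)=\tilde\Omega(v\otimes u+u\otimes v)$. The image of $\phi$ does not contain $V_{2\lambda}$.

Let $\gs_1=V$ and $\gs_{-1}=V^*$ be odd, with $[f,v]=\sum f(A_iv)A^i$. Let $\gs$ be the minimal graded Lie superalgebra with this local part \cite[\S1.2.2]{Kac}. An element of $\gs_2$ killed by $\gs_{-1}$ is zero. The Jacobi identity shows that $[f,[v,u]]$ is the contraction of $\phi(v,u)$ with $f$. So $[v,u]\mapsto\phi(v,u)$ identifies $\gs_2$ with $\operatorname{Im}\phi\subset V\otimes V$. For $f,g\in V^*$ and $a\in\gs_2$ we then have
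\[[[f,g],a]=[f,[g,a]]+[g,[f,a]]=\sum\langle f\otimes g,A_ia\rangle A^i .\]

Suppose that $[v,u]=0$, and put $a=[v,v]$, $b=[u,u]$. Then $[a,b]=0$. Bracketing with $[f,g]$, for all $f$ and $g$, gives $\tilde\Omega(a\otimes b-b\otimes a)=0$. On $\gs_2\otimes\gs_2$ we have $\tilde\Omega=\Omega-4(\lambda,\lambda)$. This operator is invertible, because every highest weight $\nu$ of $\gs_2$ satisfies $|\nu|<2|\lambda|$. Hence $a\wedge b=0$.
\end{proof}

\subsection{Lines and conics}
Since $TX$ is globally generated, a line $\ell\subset X$ has normal bundle $\cO(1)^p\oplus\cO^{n-1-p}$, where $p=-K_X\cdot\ell-2$. Its deformations through a point form a family of dimension $p$. The space $\{z\mid\phi(z,\ell)=0\}=H^0(\hat T|_\ell)$ has dimension $p+2$. It equals $\hat T_x\cap\hat T_y$ for $x\ne y\in\ell$. Its image in $T_xX$ is $\ker II(v,\cdot)$, where $v$ is the direction of $\ell$. The summands of $N_{\ell/X}^*(1)$ have degree at most one, so
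\begin{equation}\label{line}
\operatorname{length}(\ell\cap\Gamma_\xi)\ge2\ \Longrightarrow\ \ell\subset\Gamma_\xi .
\end{equation}

An effective curve class $\beta$ of degree two involves one or two marked nodes of the Dynkin diagram. Unmarking them gives a fibration $X\to X'$ which contracts $\beta$. Its fibre $F$ is {\em elementary}: it has Picard number one and is embedded by $\cO(1)$ or $\cO(2)$, or it has Picard number two and is embedded by $\cO(1,1)$. Conversely, a fibration with elementary fibre determines $\beta$. Put
\[n'=\dim X',\qquad\mu(F)=-K_F\cdot\beta-\dim F,\qquad e(\beta)=-K_X\cdot\beta-n=\mu(F)-n'.\]

The group $G$ has finitely many orbits $O$ on pairs of distinct points. If the pairs of $O$ are collinear, on lines of class $\ell$, then \eqref{dim} gives
\begin{equation}\label{dimline}
\dim\cZ_O\le N-3+e(2\ell).
\end{equation}
Call $O$ a {\em conic orbit} if its pairs are not collinear and $j>0$. By Lemma \ref{planes}, its triples $(x,y,z)$ are then two-pointed conics of a single class $\beta$. The space $\overline M_{0,2}(X,\beta)$ is irreducible of dimension $2n-1+e(\beta)$ \cite{KP}. Therefore
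\begin{equation}\label{dimconic}
\dim O+j\le 2n+e(\beta),\qquad\dim\cZ_O\le N-2+e(\beta).
\end{equation}
If $F$ is not linear, the first inequality is an equality for exactly one orbit $O_\beta$, and this orbit is symmetric in $x,y$. We let $S_F$ be the closure of the image of $\cZ_{O_\beta}$.

We shall use the following test, which is immediate from \eqref{dim} and Lemma \ref{nodecusp}. Let $O$ be the open orbit, or let $O=O_\beta$ with $e(\beta)=0$. Fix $(x,y)\in O$. Then $\cZ_O$ gives a node component if and only if
\begin{equation*}
\text{some }\xi\in(\hat T_x+\hat T_y)^\perp\text{ has a nondegenerate Hessian at }x.\tag{N}
\end{equation*}
Indeed, by symmetry a general such $\xi$ is then nondegenerate at $y$ too.

\begin{lemm}\label{three}
Let $X^*$ be a hypersurface and let $S$ be a component of $\Sing(X^*)$, of codimension $k+1$ in $X^*$. If $k=0$, then $S$ is a node or a cusp component. If $S$ is neither a cusp component nor the node component of the open orbit with $j=0$, then $S$ is the closure of the image of $\cZ_O$ for a conic orbit $O$. In that case the general $\Gamma_\xi$ has dimension $k$, and
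\[N-2+k\le\dim\cZ_O,\qquad k\le e(\beta).\]
\end{lemm}
\begin{proof}
If $k=0$, then \eqref{line} shows that $\Lambda_\xi\not\subset X$. Apply Lemma \ref{nodecusp} and \eqref{dim}.

Let $k\ge1$. Near a general fibre, $\pi^{-1}(S)$ is the support of the divisor $\cP$. So $\Gamma_\xi$ is a hypersurface of $\Lambda_\xi=\PP^{k+1}$. It is not supported on a hyperplane. Otherwise $\cP$ would have a single component there, of multiplicity one since $\cP\cdot\ell=-1$ for a line $\ell\subset\Gamma_\xi$, and this contradicts Lemma \ref{quadric}(1). By \eqref{line}, $\Lambda_\xi\not\subset X$. So $\Gamma_\xi$ is supported on the quadric $\Lambda_\xi\cap X$, of rank at least two. Its non-collinear pairs form a family of dimension $2k$ and lie in conic orbits. Hence some $\cZ_O$ has dimension at least $\dim S+2k$ and covers $S$. Its image is irreducible and lies in $\Sing(X^*)$, so its closure is $S$.
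\end{proof}

\subsection{Elementary varieties with $\mu\ge0$}
These are the varieties of Table \ref{table} together with
\begin{equation}\label{bad}
\begin{gathered}
\PP^k,\quad\PP^a\times\PP^b\ (a\ne b),\quad G(2,2k+1),\quad\SS_5,\\
\PP^a\times Q^b\ (a\ge b\ge3),\quad\PP^a\times G(2,5)\ (a\ne2,3,4).
\end{gathered}
\end{equation}
Their values of $\mu$ are $k+2,2,4,6,1,0$.

For Picard number one this is read from the table of indices $i(F)$ of the varieties $G/P_i$, since $\mu=2i-\dim F$ for $\cO(1)$ and $\mu=i-\dim F$ for $\cO(2)$. For Picard number two, let $F_1,F_2$ be the fibres of the two contractions. Let $m$ be the number of positive roots involving both marked nodes. Then
\[\mu=(i(F_1)-\dim F_1)+(i(F_2)-\dim F_2)-m .\]
The difference $i-\dim$ is $1$ for $\PP^k$, $0$ for $Q^k$, $-1$ for $G(2,5)$, and smaller otherwise. This gives the products, where $m=0$. For simple groups it gives $\FF_{1,r}(\CC^{r+1})$, $\FF_{1,2}(\CC^4)$ and $Sp_4/B$.

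We write $V_F$ for the linear span of the cone over $F$.

\begin{prop}\label{positive}
Let $F$ be in rows I--V. There is an irreducible invariant cone $B_F\subset V_F^*$ of codimension $\mu(F)+2$, such that $\Gamma_\eta$ is a smooth quadric of dimension $\mu(F)$, with conics of class $\beta$, for general $\eta\in B_F$. Moreover Theorem \ref{main} holds for the varieties of rows II--IV.
\end{prop}
\begin{proof}
In row I take $B_F=\{0\}$. In row II, $F^*$ is the determinant of Hermitian matrices over a composition algebra of dimension $\mu$. Its singular locus $B_F$ consists of the matrices of corank at least two \cite{Za}.

When $F$ has Picard number one and $F^*$ is a hypersurface, $\pi$ contracts at most one divisor. Indeed, contracted divisors are linearly independent modulo $t$, and $\operatorname{Pic}\cC$ has rank two.

In row III the dimensions are $9,12,15,6,15,21,27$. The duals are defined by the basic invariants, of degrees $d=4,7,16,4,4,8,4$ \cite{SK}. In each case $\mu(d-1)=n$, so $\cH\sim\mu\cP$. Let $\delta$ and $\kappa$ be the total degrees of the node and of the cusp components. Intersecting with $t^{N-2}$ gives $\kappa=\mu(2\delta+3\kappa)$, hence $\delta=\kappa=0$. So $\cP$ is contracted and has a single component. Its class is primitive, so it has multiplicity one, and Lemma \ref{quadric} applies.

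Let $F\subset\PP(\gG)$ be adjoint. Then $\Gamma_\xi=\{x\in F\mid[\xi,x]=0\}$. For $\xi\in\mathfrak h$ general on the wall of a long root, this is the conic of the corresponding $\mathfrak{sl}_2$. It is a smooth scheme, being a fixed locus of a torus. The conjugates of these $\xi$ form $B_F$, of codimension three. As $\mu=1$, Lemma \ref{three} and \eqref{dimconic} allow no other component with $k\ge1$.

The dual $F^*$ is the inverse image, under $\chi:\gG\to\mathfrak h/W$, of the image $D$ of the long walls \cite{Te}. The map $\chi$ is flat with irreducible fibres, and is smooth outside codimension three \cite{Ko}. So the components of $\Sing(F^*)$ with $k=0$ correspond to the codimension one components of $\Sing D$. These correspond to the conjugacy classes of parabolic subgroups of $W$ generated by two long simple reflections, since for the other parabolic subgroups of rank two $D$ is smooth. Type $A_2$ gives a cusp, and there is one class, except for $G_2$ where there is none. Type $A_1\times A_1$ gives a node. There are no such classes for $A_2,B_3,F_4,G_2$, three for $D_4$, two for $D_r$ with $r\ge5$, and one otherwise.

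The varieties $G_\omega(2,2k)$ and $F_4/P_4$ are the sections of $G(2,2k)$ and $E_6/P_1$ by the trace hyperplane. Their duals are the discriminants of the characteristic polynomials, of degrees $k$ and $3$. Take for $B_F$ the elements having an eigenvalue of corank two. For such an element $\Gamma_\xi$ is a general hyperplane section of $Q^4$ or $Q^8$. The map to the coefficients of the characteristic polynomial is flat with irreducible fibres, and is smooth off $B_F$ \cite{KR}. So there is one cusp component. There is one node component exactly when the degree is at least four.

In row V view $\eta$ as a map $\CC^{a+1}\to\CC^{b+2}$. It is singular at $(p,z)$ if and only if $\eta(p)\in\CC z$ and $z\perp\operatorname{Im}\eta$. Take for $B_F$ the closure of the injective maps whose image has a radical of dimension two. It has codimension three, and $\Gamma_\eta$ is the graph of $\eta$ over the radical.
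\end{proof}

\begin{rem}\label{PQ}
On $\PP^a\times Q^b$ the class $(1,1)$ has a single conic orbit. Let $a\ge b$, and let $\eta$ be general among the forms singular at $(p,z)$ and $(p',z')$ in this orbit. Then $\operatorname{Im}\eta\subset\langle z,z'\rangle^\perp$, so $\ker\eta\ne0$. Hence $\Gamma_\eta$ contains the graph of $\eta$ over $\PP(\langle p,p'\rangle+\ker\eta)$, and has dimension at least two at both points.
\end{rem}

\begin{lemm}\label{divisor}
Let $F$ be elementary and nonlinear, with $\mu(F)\ge2$. Let $(x,\eta)$ be a general point of an invariant prime divisor $D$ in the conormal bundle $\hat\cC_F\subset F\times V_F^*$.
\begin{enumerate}
\item If $II_\eta$ has corank at least two, then $\Gamma_\eta$ is smooth at $x$.
\item If $D\to V_F^*$ has fibres of positive dimension and $\Gamma_\eta$ is not a linear space, then $F$ is in Table \ref{table} and $D$ maps onto $B_F$.
\end{enumerate}
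\end{lemm}
\begin{proof}
For a quadric the claims are clear. For $\PP^a\times\PP^b$, $G(2,m)$ and $\SS_5$ all the schemes $\Gamma_\eta$ are smooth. They are $\PP^i\times\PP^j$, in codimension $(i+1)(j+1)$; $G(2,i)$, in codimension $\binom i2$; and $\PP^4$ or $\SS_5$. In (2) this codimension must equal $\dim\Gamma_\eta+2$. That leaves $\PP^1\times\PP^1$ with $a=b$, and $G(2,4)$ with $m$ even.

In the other cases $F$ is in rows II--IV and has Picard number one. A divisor of corank at least two is contracted, and the only contracted divisor lies over $B_F$.
\end{proof}

\subsection{Fibrations}
Trivialize a fibration near a fibre $F$, with coordinates $w_1,\dots,w_{n'}$ on the base. A linear form expands as $\xi=\eta+\sum w_i\eta_i+O(w^2)$. The forms $\eta,\eta_i\in V_F^*$ can be prescribed freely. This is because $\cO_X(1)$ is the product of a very ample bundle from $X'$ and a bundle whose sections restrict onto $V_F^*$. We have
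\begin{equation}\label{fib}
\Gamma_\xi\cap F=\Gamma_\eta\cap\{\eta_1=\dots=\eta_{n'}=0\},\qquad
II_\xi=\begin{pmatrix}II_\eta&B\\ {}^tB&*\end{pmatrix},\quad B=(d\eta_i).
\end{equation}
The kernel of $II_\xi$ meets $T_xF$ in $\ker II_\eta\cap\bigcap\ker d\eta_i$. If the $d\eta_i$ are independent on $\ker II_\eta$, this is the whole kernel.

\begin{prop}\label{reduction}
Let $X^*$ be a hypersurface, with $X$ not in rows I--IV.
\begin{enumerate}
\item If $F$ is in rows I--V and $e=\mu(F)-n'\ge0$, then $S_F$ is a component as described in Theorem \ref{main}(1).
\item Every component coming from a conic orbit is of this form, or equals $S_X$ with $X$ elementary and $\mu(X)=0$.
\item If $X\neq\PP^a\times Q^b$, the only possible cusp component is $\tau(X)^*$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $\eta\in B_F$ and the $\eta_i$ general. By \eqref{fib}, a smooth quadric $Q^e$ is a connected component of the scheme $\Gamma_\xi$. So, as $F$ varies, these $\xi$ fill an irreducible variety $S$ of codimension $\mu+2-n'=e+2$. By Lemma \ref{conormal} and \eqref{line}, $\Lambda_\xi=\langle Q^e\rangle$ and $\Gamma_\xi=Q^e$. By Lemma \ref{nodecusp} or \ref{quadric}, $S$ is a component. The pairs in the quadrics $Q^e$ give a subset of $\cZ$ of dimension $N-2+e$, so $S=S_F$.

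(2) Let $S$, $k$, $O$ be as in Lemma \ref{three}, and let $F$ be the fibre attached to $O$. Suppose first that $n'=0$. If $\mu=0$, then $S=S_X$ by \eqref{dimconic}. If $\mu\ge1$, then $X=\PP^a\times Q^b$ with $a\le b$, and again $S=S_X$. The case $a=b$ is excluded by Remark \ref{PQ}, since $k\le1$.

Suppose now that $n'\ge1$. Let $(x,y,\xi)\in\cZ_O$ be general and let $\eta=\xi|_F$. These $\eta$ fill a cone of some codimension $c$ in $V_F^*$. Let $r$ be the larger of the dimensions of $\Gamma_\eta$ at $x$ and at $y$. By \eqref{fib}, $r\le k+n'$. The fibre moves in dimension $n'$, and the $\eta_i$ satisfy $2n'$ conditions. Hence
\[N-2+k\le\dim\cZ_O\le N-n'-c+2r .\]
Since $x,y$ are not collinear, $\Gamma_\eta$ is not linear. So our $\eta$ lie below a proper subvariety of $\hat\cC_F$, which gives $c\ge r+2$. These inequalities force $r=k+n'$ and $c=r+2$.

If $\mu(F)\ge2$, Lemma \ref{divisor}(2) shows that $\eta\in B_F$, so $S=S_F$. If $\mu(F)=1$, then $n'=1$, $k=0$, $r=1$ and $O=O_\beta$. Remark \ref{PQ} excludes the only variety of \eqref{bad} with $\mu=1$.

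(3) Let $(x,\xi)$ be a general point of a divisor $R\subset\cH$ above a cusp component, and let $\ker II_\xi=\CC v$. Then $II(v,v)\ne0$. If $II(v,\cdot)$ is injective, the component is $\tau(X)^*$. Suppose that $II(v,u)=0$ with $u\ne0$. By \eqref{dim} such triples $(x,v,u)$ form a family of dimension at least $2n-2$. By Lemma \ref{planes}(2) they come from line pairs or double lines of some class $\beta$, and $v$ is tangent to the fibre $F$ of $\beta$. Line pairs give at most $2n-3+e(\beta)$ parameters, and double lines give at most $2n-4+e(\beta)$. So $e(\beta)\ge1$. Our assumptions on $X$ then give $n'\ge1$, hence $\mu(F)\ge2$. Also $F$ is not linear, since $II(v,v)\neq0$.

The fibre $R_x\subset\PP(N_x^*)$ has conormal vector $II(v,v)$, and $II_\xi(v,v)$ depends only on $\eta=\xi|_F$. So $R_x$ is the inverse image of a hypersurface in the conormal space of $F$, and the $d\eta_i$ are general. As $\ker II_\xi=\CC v$ lies in $T_xF$, \eqref{fib} shows that $II_\eta$ has corank $n'+1\ge2$. By Lemma \ref{divisor}(1), $\Gamma_\eta$ has dimension $n'+1$ at $x$. Then $\Gamma_\xi$ is infinite, a contradiction.
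\end{proof}

Different fibrations give different components, because the general $\Gamma_\xi$ determines $\beta$. To prove Theorem \ref{main} it remains to settle three questions for $X$ outside rows I--IV: whether a cusp component exists, whether (N) holds for the open orbit, and whether (N) holds for $O_\beta$ when $X$ is elementary with $\mu=0$. For the first question it is enough to find one $A_2$ point on one hyperplane section, since $\pi$ is then finite near a point of $\cH$.

\section{Segre products}\label{segre}

Let $X=X_1\times X_2$, with $n_i=\dim X_i\geq 1$ and $k_i=\df X_i$. The case of two linear factors is in rows I and II, so we exclude it. The Hessians at $x=(x_1,x_2)$ are the matrices
\[\begin{pmatrix}Q_1&B\\ {}^tB&Q_2\end{pmatrix},\qquad Q_i\text{ a Hessian of }X_i,\quad B\text{ arbitrary}.\]
For fixed $Q_i$ of size $m_i$ and corank $k_i$, such a matrix is invertible for general $B$ if and only if $k_1\le m_2$ and $k_2\le m_1$. To see this when $k_1\ge k_2$, pair $k_2$ kernel vectors of $Q_1$ with those of $Q_2$, and pair the others with members of an orthonormal family for $Q_2$. So our hypothesis on $X^*$ says that $k_1\le n_2$ and $k_2\le n_1$. Equality in one of these is case (c) of Theorem \ref{main}.

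If $X_1=\PP^a$, write $\xi=(\xi_0,\dots,\xi_a)$ with $\xi_i$ linear forms on $X_2$. It is singular at $(e_0,x_2)$ if and only if $\xi_0\in N_{x_2}^*$ and all $\xi_i(x_2)=0$. The Hessian is nondegenerate if and only if $d\xi_1,\dots,d\xi_a$ are independent and $Q=II_{\xi_0}$ is nondegenerate on $U=\bigcap_{i\ge1}\ker d\xi_i$.

\begin{prop}\label{cusps}
The product $X$ has a cusp component if and only if it is not in case (b) or (c).
\end{prop}
\begin{proof}
In case (c), use \eqref{fib} with $F=F_0$. The scheme $\Gamma_\eta$ is smooth of dimension at least $n'$. At an isolated singular point of $\xi$ it is a $\PP^{n'}$ cut transversally by the $\eta_i$, so the Hessian is nondegenerate.

In case (b), if the $d\xi_i$ are dependent, the singularity is not isolated, by \eqref{line}. If they are independent, the singularity is stably that of a hyperplane section of a quadric smooth at $x_2$. This is never $A_2$.

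Now assume $k_1<n_2$ and $k_2<n_1$. It is enough to find a Hessian with one-dimensional kernel $\CC(w_1,w_2)$, such that $w_1\ne0$ and $II(w_2,w_2)\ne0$. We may then add to $\xi$ a multiple of $\eta_1\otimes\eta_2$, where $\eta_1(x_1)=0$, $d\eta_1(w_1)\ne0$, $\eta_2\in N_{x_2}^*$ and $II_{\eta_2}(w_2,w_2)\neq0$. This keeps the Hessian and changes the cubic term on its kernel.

If neither factor is linear, take $Q_i$ general and $w_i$ with $Q_i(w_i,w_i)=1$. Put $B(w_1,\cdot)=-Q_2(w_2,\cdot)$ and $B(\cdot,w_2)=-Q_1(w_1,\cdot)$, and take $B$ general on $w_1^\perp\times w_2^\perp$. The criterion above, with $m_i=n_i-1$, shows that the kernel is $\CC(w_1,w_2)$.

If $X_1=\PP^a$, then $k_2<a<n_2$ and $X_2$ is not a quadric. A general $Q$ has rank at least two. The Hessians of $X_2$ are not all multiples of $Q$, for otherwise its third fundamental form would vanish and $X_2$ would be a hypersurface. So there is $w_2$ with $Q(w_2,w_2)=0$ and $II(w_2,w_2)\neq0$. By Bertini's theorem $w_2\notin\ker Q$. The form induced on $w_2^\perp/w_2$ has rank $n_2-k_2-2\ge n_2-a-1$. So we can choose $U\subset w_2^\perp$ of codimension $a$ in $T_{x_2}X_2$, with radical $\CC w_2$. The kernel of the Hessian is then $\CC(w_1,w_2)$ with $w_1\ne0$.
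\end{proof}

The first case of the next proof is due to Holweck \cite[Theorem 2]{Ho}.

\begin{prop}\label{nodes}
Condition (N) holds for the open orbit of $X$, except for $\PP^a\times Q^b$, $\PP^1\times Y$ with $Y$ a Severi variety, and $\PP^a\times G(2,5)$ with $a=2,3$.
\end{prop}
\begin{proof}
Suppose that neither factor is linear. Then $x_i\notin\hat T_{y_i}$ and $y_i\notin\hat T_{x_i}$. Choose $l_i\in N^*_{y_i}$ with $l_i(x_i)=1$. Consider the forms
\[\eta_1\otimes l_2+l_1\otimes\eta_2+\sum a_j\otimes b_j,\]
where $\eta_i\in N_{x_i}^*$, the $a_j$ vanish at $x_1,y_1$, and the $b_j$ vanish at $x_2,y_2$. They are singular at $x$ and $y$, and they give every Hessian at $x$.

Now let $X_1=\PP^a$. Write $x,y$ for general points of $X_2$, and put $k=k_2$. Let $K\subset T_xX_2$ be the image of $\hat T_x\cap\hat T_y$. Suppose that $\xi$ is singular at $(e_0,x)$ and $(e_1,y)$. The constraints at $x$ are exactly $\xi_0\in N_x^*\cap y^\perp$ and $d\xi_1|_K=0$. If $X_2$ is a quadric, then $K=T_xX_2$ and (N) fails.

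Otherwise $N_x^*$ has dimension at least two, and as $y$ varies $\xi_0$ is a general element of it. So $Q$ has a kernel $K_0$ of dimension $k$. By (K), $II(K,K)$ lies in the line spanned by $y$, so $K$ is isotropic for $Q$. Let $H$ be a general hyperplane of $T_xX_2$ containing $K$. Then (N) holds if and only if $\operatorname{rk}Q|_H\ge n_2-a$. This rank is
\[n_2-k\ \text{ if }K_0\not\subset K,\qquad n_2-k-1\ \text{ if }K_0\subset K\ne K^\perp,\qquad n_2-k-2\ \text{ if }K=K^\perp.\]
Since $a\ge\max(k,1)$, (N) holds if $K=0$. If $K\ne0$, then $X_2$ is elementary and the open orbit is $O_\beta$. So $\dim K=\mu(X_2)$.

If $k=0$, (N) fails only when $a=1$ and $n_2=2\mu$. By Table \ref{table}, this means that $X_2$ is a Severi variety. If $k>0$, there are three cases.
\begin{itemize}
\item $X_2=\PP^b\times\PP^c$ with $b<c$. Here $K$ is spanned by one vector from each factor, and $Q$ is a general pairing for which these two are orthogonal. So $K_0\subset K$ only for $\PP^1\times\PP^2$.
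\item $X_2=G(2,2m+1)$. Here $K=\CC^2\otimes\Pi$, and $Q$ is given by a general skew form on $\CC^{2m-1}$ for which the plane $\Pi$ is isotropic. So $K_0\subset K$ only for $m=2$.
\item $X_2=\SS_5$. Here $K=\Lambda^2\CC^4$ and $K_0=e\wedge\CC^5\not\subset K$.
\end{itemize}
For $\PP^1\times\PP^2$ and $G(2,5)$ we have $K=K^\perp$, so (N) fails exactly for $a=k,k+1$. The two products obtained from $\PP^1\times\PP^2$ are $\PP^2\times Q^2$ and $\PP^1\times(\PP^2\times\PP^2)$.
\end{proof}

We now treat the elementary products with $\mu=0$. The pairs of $O_\beta$ have collinear components in each factor.

On $Q^a\times Q^b$ take $\xi=\eta_1\otimes l_2+l_1\otimes\eta_2$. Here $\eta_i$ is the tangent hyperplane at $x_i$, $l_i(x_i)=1$ and $l_i(y_i)=0$. All four forms vanish at the $y_i$, so $\xi$ is singular at $y$. Its Hessian at $x$ is $Q_1\oplus Q_2$, and (N) holds.

On $\PP^a\times G(2,5)$ let $v=e\otimes f\in\CC^2\otimes\CC^3$ be the direction of the line $xy\subset G(2,5)$. Now $\xi_0\in N_x^*$ is arbitrary. The other constraints say that $v\in U\subset H$, where $H$ is a hyperplane containing $K=e\otimes\CC^3+\CC^2\otimes f$. For general $Q$ we have $K_0\not\subset K$. So $Q|_H$ has rank four, and $v$ is isotropic and outside its radical. A nondegenerate $U$ exists if and only if $2\le\dim U\le4$, that is $2\le a\le4$. This proves Theorem \ref{main} for products.

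\section{Simple groups}\label{simple}

Let $G$ be simple of rank $r$, and let $X$ be outside rows I--IV, with $X^*$ a hypersurface. A base $X'$ of positive dimension has dimension at least $r$ in type $A_r$, and at least $2r-2$ in the other types. Compare this with the values of $\mu$ in Table \ref{table} and \eqref{bad}, for fibres coming from a proper Levi subgroup. Linear fibres have $e\le1$. Nonlinear fibres have $e<0$, with one exception: the fibration $\FF_{1,3}(\CC^5)\to\PP^4$, with $\lambda=a\omega_1+\omega_3$, has $F=Q^4$ and $e=0$. If $X'$ is a point and $e\ge0$, then $X$ is in row VII.

So \eqref{dim}, \eqref{dimline} and \eqref{dimconic} give $\dim\cZ\le N-2$. A contracted divisor would give a subset of $\cZ$ of dimension at least $N-1$, so there is none. By Lemma \ref{exist} there is a cusp component, and there is a node component unless $X=v_3(\PP^1)$. If no conic orbit has $e=0$, that node component is $\sigma_2(X)^*$ and we are done. We are left with row VII and $\FF_{1,3}(\CC^5)$.

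\subsection{Reduction to a product}
Each variety $X$ of Table \ref{reduce} contains a subvariety $Y$ which is a component of the fixed locus of a diagonalizable group. The form $\xi$ is singular along $Y$, with nondegenerate normal Hessian at the base point $x$.

\begin{table}[h]
\caption{Reduction of row VII to products}\label{reduce}
\begin{tabular}{lll}
\hline
$X$ & $\xi$ & $Y$\\
\hline
$G(3,9)$ & $e^{123}+e^{456}+e^{789}$ & $\PP^2\times\PP^2\times\PP^2$\\
$G_\omega(3,8)$ & $e^{123}+e^{456}$ & $\FF_{1,2}(\CC^3)\times\PP^1$\\
$G(4,8)$, $G_\omega(4,8)$ & $2\times2$ minors & $(\PP^1)^4$\\
$\SS_8$ & $4\times4$ Pfaffians & $(\PP^1)^4$\\
$v_2(Q^k)$ & $\sum_{i>4}z_i^2$ & $v_2(Q^2)$\\
\hline
\end{tabular}
\end{table}

In the first two lines $Y$ consists of sums of three lines, one in each summand of $\CC^3\oplus\CC^3\oplus\CC^3$ or $\CC^3\oplus\CC^3\oplus\CC^2$. We take $\omega=e^{14}+e^{25}+e^{36}+e^{78}$, and $x=\langle e_1,e_4,e_7\rangle$ or $\langle e_1,e_5,e_7\rangle$ respectively. The Hessian is a sum of three, respectively two, $2\times2$ determinants in independent coordinates.

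In the next two lines use the chart of square, symmetric or skew matrices centred at $x$. Then $Y$ is the closure of the diagonal matrices, with $2\times2$ blocks for $\SS_8$. The form $\xi$ is a general combination of the minors on complementary rows and columns, or of the Pfaffians with one index in each block. It pairs the entries indexed by $\{i,j\}$ nondegenerately with those indexed by the complementary pair. In the last line $Q^k=\{\sum z_i^2=0\}$.

By Propositions \ref{reduction}(1) and \ref{nodes}, $Y$ has two kinds of node components, one from its open orbit and one from a fibration. Let $\eta$ be a form on $Y$ with nodes at a pair $x,y$ of either kind. Extend it to $X$ as an eigenvector of the diagonalizable group. Its normal derivatives along $Y$ then vanish. For small $\epsilon\ne0$, the form $\xi+\epsilon\eta$ is singular at $x$ and $y$ and nondegenerate at $x$.

A pair of the first kind lies on no conic of $X$. So it has $j=0$, and by symmetry we may assume that both nodes are nondegenerate. It therefore lies on the node component $\sigma_2(X)^*$. A pair of the second kind lies in $O_\beta$. This is automatic except for $G_\omega(3,8)$, because the other varieties have a single conic orbit. For $G_\omega(3,8)$ the two subspaces meet in a line $\ell$ and give a general pair in $G_\omega(2,\ell^\perp/\ell)$. So $\dim O=21$ and $j\ge3$, and equality holds in \eqref{dimconic}. Both node components therefore exist.

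\subsection{Three varieties of flags}
In the first two cases we take for $x$ the highest weight line. A weight covector is singular at a torus fixed point $y$ if its weight does not occur in $\hat T_y$.

{\em The variety $Sp_4/B$.} Here $\lambda=(2,1)$. Let $a,b,c,d$ be the coordinates on $T_xX$ attached to the roots $(1,-1),(0,2),(1,1),(2,0)$. The directions $a$ and $b$ are those of lines with $p=0$. So $II(a,\cdot)$ and $II(b,\cdot)$ have one-dimensional kernels, and $II(a,c)$, $II(a,d)$, $II(b,c)$, $II(b,d)$ are nonzero. Their weights are $(0,1),(-1,2),(1,-2),(0,-1)$.

For the open orbit take $y=(-2,-1)$. The weights of $\hat T_y$ are $(-2,\pm1)$, $(-1,-2)$, $(-1,0)$, $(0,-1)$. So the Hessian $ad+bc$ is available. For $O_\beta$ take $y=(-2,1)$. The weights of $\hat T_y$ are $(-2,\pm1)$, $(-1,2)$, $(-1,0)$, $(0,1)$, and the vector of weight $(0,1)$ spans $\hat T_x\cap\hat T_y$. So a Hessian $ac+bd+\kappa c^2$ is available, for some $\kappa\in\CC$. Both are nondegenerate.

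{\em The variety $\FF_{1,3}(\CC^5)$.} Here $\lambda=(a+1,1,1,0,0)$, and $S_F$ is given by Proposition \ref{reduction}. For the open orbit take $y=(0,0,1,1,a+1)$. Let $x_2,\dots,x_5$ be the coordinates on the base, and $y_{ij}$ ($i=2,3$; $j=4,5$) those on the fibre. By \eqref{fib} there is a form vanishing on the fibre with
\[B=x_2y_{24}+x_3y_{25}+x_4y_{34}+x_5y_{35}.\]
We may take it to be a sum of covectors of the weights of these monomials, which are $(a,1,1,1,0)$, $(a,0,2,0,1)$, $(a,1,0,2,0)$, $(a,1,0,0,2)$. A weight of $\hat T_y$ with positive first entry has second entry $0$ and third entry at most $1$. So the form is singular at $y$, and (N) holds.

{\em The variety $\FF_{1,2}(\CC^4)$.} Take $x=e_0\otimes(e_0\wedge e_1)$ and $y=e_3\otimes(e_3\wedge e_2)$, a pair in the open orbit. Consider the threefold of points $p\otimes(p\wedge w)$, with $p=e_0+se_3$ and $w=e_1+u_2e_2+u_3e_3$. Its terms of second order in $s,u_2,u_3$ are multiples of
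\[e_3\otimes(e_3\wedge e_1),\qquad e_3\otimes(e_0\wedge e_2)+e_0\otimes(e_3\wedge e_2),\qquad e_3\otimes(e_0\wedge e_3).\]
All three lie in $\hat T_y=\mathfrak{gl}_4\,y$. So any form singular at $x$ and $y$ has a Hessian with a three-dimensional isotropic subspace. As $n=5$, it is degenerate, and (N) fails for the open orbit. The node component given by Lemma \ref{exist} is therefore $S_X$.

This completes the proof of Theorem \ref{main}.\qed

\medskip
{\bf Back to Grassmannians and hyperdeterminants.}
Let $X=G(k,m)$ with $3\le k\le m-k$. Then $\Sing(X^*)$ is irreducible, of codimension $4,3,2$ in $X^*$, for $G(3,6)$, $G(3,7)$, $G(3,8)$. It has three components for $G(3,9)$ and $G(4,8)$, and two otherwise, all of codimension one. In particular we recover the normality theorem of \cite{Ho}; compare also \cite{Se}.

For hyperdeterminants with at least three factors, the only fibre of Table \ref{table} that occurs is $\PP^{m-1}\times\PP^{m-1}$, with $m\geq2$. So the components $S_F$ appear exactly in the formats $m\times m\times2$, $m\times m\times3$ and $m\times m\times2\times2$. They consist of the tensors whose family of $m\times m$ slices, parametrized by $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$, contains a matrix of corank two. Their codimension in $X^*$ is two in the first format and one in the others. For example, there are three components in all for $2\times2\times2$, five for $3\times3\times3$, and eight for $2\times2\times2\times2$; compare \cite{WZ}.

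\end{document}
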